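\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diam}{diam}

\title[Intervals and parabolic subgroups of Garside groups]{Intervals and transverse properties of parabolic subgroups of Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36, 20F10}

\begin{document}

\begin{abstract}
Antol\'in and Paris proved that a parabolic subgroup $H$ of a Garside group $G$ has a transversal of shortest coset representatives which is in length-preserving bijection with a regular language, that its coset growth series is rational, and that $G$ has fellow projections on $H$, but not bounded projections if $H \neq G$.
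We give a short proof of all these results.
It rests on one observation: the set of points of $H$ nearest to a given element of $G$ is the intersection of $H$ with an interval of the lattice $G$.
The proof also lowers the constant for fellow projections from $5$ to $2$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The braid groups and, more generally, the Artin groups of spherical type carry a lattice order which governs much of their combinatorics (see Brieskorn--Saito \cite{BriSai} and Deligne \cite{Delig}).
Dehornoy--Paris \cite{DehPar} turned this feature into a definition, which we now recall.

Consider a group $G$ and a submonoid $M$ with $M \cap M^{-1} = \{1\}$, and order $G$ by declaring $\alpha \le \beta$ when $\alpha^{-1}\beta \in M$.
Call $a \in M$ \emph{balanced} if its left divisors and its right divisors in $M$ form the same set, written $\Div(a)$.
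Given a balanced element $\Delta$, the triple $(G,M,\Delta)$ is a \emph{Garside structure}, and $G$ is a \emph{Garside group}, when the following hold:
\begin{itemize}
\item[(a)] for each $a \in M$, the number of factors in a decomposition of $a$ into non-trivial elements of $M$ is bounded;
\item[(b)] the set $\Div(\Delta)$ of \emph{simple elements} is finite and generates both the monoid $M$ and the group $G$;
\item[(c)] the order $\le$ is a lattice order, with meet $\wedge$ and join $\vee$.
\end{itemize}

Parabolic subgroups were defined in this setting by Godelle \cite{Godel}.
Take a balanced element $\delta \neq 1$, and let $H$ be the subgroup and $N$ the submonoid generated by $\Div(\delta)$.
If $\Div(\delta) = \Div(\Delta) \cap N$, then $(H,N,\delta)$ is a \emph{parabolic substructure} and $H$ is a \emph{parabolic subgroup}.
The basic examples are the subgroups of a spherical type Artin group generated by some of the standard generators.

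Word length $\lg$ and distance $d(\alpha,\beta) = \lg(\alpha^{-1}\beta)$ will always refer to the generating set $\cS = \Div(\Delta) \setminus \{1\}$.
The length $\lg(H\alpha)$ of a right coset is the least length of one of its elements, and the \emph{coset growth series} is $\Gr(t) = \sum_{C \in H \backslash G} t^{\lg(C)}$.
The \emph{projection} of $\alpha \in G$ on $H$ is the set
\[
\pi_H(\alpha) = \{ \beta \in H \mid d(\alpha,\beta) = d(\alpha,H) \}.
\]

Antol\'in--Paris \cite{AntPar} construct an explicit right transversal $T$ of $H$ in $G$ whose elements are shortest in their cosets (see Theorem \ref{thm:transversal}).
They represent $T$ bijectively by a regular language of geodesic words, and conclude that $\Gr(t)$ is rational (see Theorem \ref{thm:language} and Corollary \ref{cor:growth}).
They then show that $G$ has $5$-fellow projections on $H$ and, if $H \neq G$, does not have bounded projections on $H$ (see Theorems \ref{thm:fellow} and \ref{thm:unbounded}; the definitions are in Section \ref{sec5}).
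The interest of these two properties comes from Antol\'in \cite{Antol}, who relates them to regularity and growth of cosets in groups with the falsification by fellow traveller property, and from Holt \cite{Holt}, who established that property for Garside groups.

The purpose of this paper is to reprove all these statements, for the same set $T$, by a simpler method.
The proof in \cite{AntPar}, which is the only earlier one we know, follows the effect on normal forms of multiplying an element $\theta \in T$ on the left by $H$ and on the right by a generator.
For fellow projections it requires three separate arguments, according as $\theta$ is positive, negative or neither.
We begin instead by computing the projections.
For suitable integers $p,q \ge 0$ we have
\[
\pi_H(\alpha) = \{ \beta \in H \mid \alpha\Delta^{-p} \le \beta \le \alpha\Delta^{q} \}
\]
(see Proposition \ref{prop:interval}).
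Then $T$ turns out to be the set of elements whose projection has greatest element $1$.
Fellow projections, with constant $2$, are obtained by pushing a point of one interval into another by a join and a meet.
Normal forms appear only in the definition and study of the regular language.
We quote two background results, both also used in \cite{AntPar}: Godelle's theorem that $H$ is a convex sublattice of $G$, and the normal form theorem.
No result proved in \cite{AntPar} is used.

Several of the ingredients are known.
Lemma \ref{lem:distance} is a version of the classical formula for word length in a Garside group, and the lattice paths in its proof appear in Haettel--Huang \cite[Section 3]{HaeHua}.
Lemma \ref{lem:push} is a case of the elementary Helly property of convex sublattices; the Helly property of intervals was applied to Garside groups by Huang--Osajda \cite{HuaOsa} and Haettel \cite{Haett}.
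The element $\rho(\alpha)$ of Lemma \ref{lem:max} extends to $G$ the $N$-tail of Dehornoy \cite{Dehor2}.
Distinguished representatives of parabolic cosets, minimal for a certain partial order, go back to Altobelli \cite{Altob} and Godelle--Paris \cite[Section 4.1]{GodPar}.
We have not found the above description of $\pi_H(\alpha)$ in the literature.

\section{Preliminaries}\label{sec2}

A Garside structure $(G,M,\Delta)$ and a parabolic substructure $(H,N,\delta)$ are fixed throughout.
We write $[x,y] = \{ z \in G \mid x \le z \le y \}$, and we say that $x$ is \emph{below} $y$, or that $y$ is \emph{above} $x$, when $x \le y$.

Since $\Delta$ is balanced, the simple elements form the interval $[1,\Delta]$, their inverses form the interval $[\Delta^{-1},1]$, and $\sigma(u) = u^{-1}\Delta$ defines a permutation $\sigma$ of $\Div(\Delta)$.
As $\Delta^{-1} u \Delta = \sigma^2(u)$, we have $\Delta^{-1} M \Delta = M$.
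So, right multiplication by a power of $\Delta$ is an automorphism of the lattice $(G,\le)$, as is left multiplication by any element of $G$.
These facts will be used without further mention.

\begin{lem}\label{lem:distance}
For $\alpha,\beta \in G$, the distance $d(\alpha,\beta)$ is the least value of $p+q$ over the integers $p,q \ge 0$ such that $\alpha\Delta^{-p} \le \beta \le \alpha\Delta^q$.
\end{lem}

\begin{proof}
We may assume that $\alpha = 1$.
For $x \in G$ and $u \in \cS$ we have $x \le xu \le x\Delta$ and $x\Delta^{-1} \le xu^{-1} \le x$.
By induction, a word with $p$ negative letters and $q$ positive letters represents an element of $[\Delta^{-p},\Delta^q]$.

For the converse, note first that $x \le y \le x\Delta^n$ implies $d(x,y) \le n$.
Indeed, the elements $x_i = y \wedge x\Delta^i$ satisfy $x_0 = x$, $x_n = y$ and $x_i \le x_{i+1} \le x_i\Delta$.
Now suppose that $\Delta^{-p} \le \beta \le \Delta^q$, and set $x = 1 \wedge \beta$.
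Then $x \le 1 \le x\Delta^p$ and $x \le \beta \le x\Delta^q$, hence $d(1,\beta) \le d(1,x) + d(x,\beta) \le p+q$.
\end{proof}

\begin{thm}[Godelle \cite{Godel}]\label{thm:godelle}
We have $H \cap M = N$.
The subgroup $H$ is closed under $\wedge$ and $\vee$, and it is \emph{convex}, that is, $[h,h'] \subset H$ for all $h,h' \in H$.
\end{thm}

(Left multiplication by a power of $\delta$ reduces the last two assertions to the corresponding ones for $N$.)
In particular, $\Div(\Delta) \cap H = \Div(\delta)$.

\section{Transversal}\label{sec3}

Set $\omega = \sigma(\delta) = \delta^{-1}\Delta$.
For $\theta \in G$, let $k = k(\theta)$ be the least integer $k \ge 0$ such that $\theta\Delta^k \in M$, and let $c = c(\theta) = \theta\Delta^k$.
Let $T$ be the set of those $\theta$ for which
\begin{equation}\label{eq:T}
c \wedge \delta = 1, \quad \text{and} \quad \omega \not\le c \ \text{ if } k \ge 1.
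\end{equation}
This is the set of $(H,N)$-reduced elements of \cite{AntPar}: the first condition forces $\Delta \not\le c$, so that $c\Delta^{-k}$ is what is called there the right $\Delta$-form of $\theta$.
This section is devoted to the following result.

\begin{thm}\label{thm:transversal}
Every right coset of $H$ contains exactly one element $\theta$ of $T$, and this element satisfies $\lg(\theta) = \lg(H\theta)$.
\end{thm}

We first describe the projections on $H$.
The next lemma is the key step, both here and in Section \ref{sec5}.

\begin{lem}\label{lem:push}
Let $x \le y$ in $G$.
Assume that $x$ is below some element of $H$ and that $y$ is above some element of $H$.
Then $(\beta \vee x) \wedge y \in H \cap [x,y]$ for every $\beta \in H$.
\end{lem}

\begin{proof}
The element clearly lies in $[x,y]$.
Choose $h,h' \in H$ with $h \le y$ and $x \le h'$.
Then
\[
\beta \wedge h \le (\beta \vee x) \wedge y \le \beta \vee h',
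\]
and Theorem \ref{thm:godelle} applies.
\end{proof}

For $\alpha \in G$, let $p(\alpha)$ be the least $p \ge 0$ such that $\alpha\Delta^{-p}$ is below some element of $H$, and let $q(\alpha)$ be the least $q \ge 0$ such that $\alpha\Delta^q$ is above some element of $H$.
Both exist, by Lemma \ref{lem:distance} applied with $\beta = 1$.
Set
\[
\alpha_- = \alpha\Delta^{-p(\alpha)}, \qquad \alpha_+ = \alpha\Delta^{q(\alpha)}.
\]

\begin{prop}\label{prop:interval}
For all $\alpha \in G$ we have $d(\alpha,H) = p(\alpha) + q(\alpha)$ and
\[
\pi_H(\alpha) = H \cap [\alpha_-,\alpha_+].
\]
\end{prop}

\begin{proof}
The set $H \cap [\alpha_-,\alpha_+]$ is non-empty by Lemma \ref{lem:push}, and its elements are within distance $p(\alpha) + q(\alpha)$ of $\alpha$ by Lemma \ref{lem:distance}.
Conversely, let $\beta \in H$.
Lemma \ref{lem:distance} provides $p,q \ge 0$ with $p+q = d(\alpha,\beta)$ and $\alpha\Delta^{-p} \le \beta \le \alpha\Delta^q$.
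By definition, $p \ge p(\alpha)$ and $q \ge q(\alpha)$.
So, $d(\alpha,\beta) \ge p(\alpha) + q(\alpha)$, and equality forces $p = p(\alpha)$ and $q = q(\alpha)$, hence $\beta \in [\alpha_-,\alpha_+]$.
\end{proof}

\begin{lem}\label{lem:max}
The set $\pi_H(\alpha)$ has a greatest element $\rho(\alpha)$, and $\rho(\alpha)$ is also the greatest element of $H$ below $\alpha_+$.
\end{lem}

\begin{proof}
The set $\pi_H(\alpha)$ is non-empty, it is finite since it lies in a ball, and it is closed under $\vee$ by Proposition \ref{prop:interval}.
So, it has a greatest element $\rho(\alpha)$.
If $h \in H$ and $h \le \alpha_+$, then $h \vee \rho(\alpha) \in H \cap [\alpha_-,\alpha_+]$, hence $h \le \rho(\alpha)$.
\end{proof}

\begin{lem}\label{lem:T}
We have $T = \{ \theta \in G \mid \rho(\theta) = 1 \}$.
\end{lem}

\begin{proof}
Let $\theta \in G$, $k = k(\theta)$ and $c = c(\theta)$.
Since $1 \le c$, we have $q(\theta) \le k$.
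If $\rho(\theta) = 1$, then $1 \le \theta_+$, hence $q(\theta) = k$.
So, by Lemma \ref{lem:max}, $\rho(\theta) = 1$ if and only if
\begin{itemize}
\item[(i)] $1$ is the greatest element of $H$ below $c$, and
\item[(ii)] $q(\theta) = k$.
\end{itemize}
We show that these are the two conditions of \eqref{eq:T}.

As $c \wedge \delta \in H \cap [1,c]$, condition (i) implies $c \wedge \delta = 1$.
If (i) fails, take $h \in H$ with $h \le c$ and $h \not\le 1$.
Then $h \vee 1$ is a non-trivial element of $N$ below $c$.
It is a product of elements of $\Div(\delta) \setminus \{1\}$, the first of which is below $c \wedge \delta$.
Thus $c \wedge \delta \neq 1$.

Condition (ii) is automatic when $k = 0$, so assume that $k \ge 1$.
Then (ii) fails exactly when $c\Delta^{-1}$ is above some $h \in H$.
If $\omega \le c$, we can take $h = \omega\Delta^{-1} = \delta^{-1}$.
Conversely, given such an $h$, set $e = 1 \wedge c\Delta^{-1}$.
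We have $e \in [1 \wedge h,1] \subset H$ and $e \in [\Delta^{-1},1]$, hence $e^{-1} \in \Div(\Delta) \cap H = \Div(\delta)$.
So, $\delta e \in M$, that is, $\delta^{-1} \le e$.
It follows that $\delta^{-1} \le c\Delta^{-1}$, that is, $\omega \le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transversal}]
Left multiplication by $h \in H$ preserves $H$, the distance and the order, hence $\rho(h\alpha) = h\rho(\alpha)$ for all $\alpha \in G$.
By Lemma \ref{lem:T}, the only element of $T$ in $H\alpha$ is therefore $\theta = \rho(\alpha)^{-1}\alpha$.
Since $1 \in \pi_H(\theta)$, we have $\lg(\theta) = d(\theta,H) = \lg(H\theta)$.
\end{proof}

\section{Regular language}\label{sec4}

Let $\cA = \cS \cup \cS^{-1}$, and let $\ev \colon \cA^* \to G$ be the evaluation of words.
A subset of $\cA^*$ is \emph{regular} if it is accepted by a finite state automaton.
Call a word \emph{normal} if it has the form
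\[
v_n^{-1} \cdots v_1^{-1} u_1 \cdots u_m \qquad (m,n \ge 0,\ u_i,v_j \in \cS),
\]
where $\sigma(u_i) \wedge u_{i+1} = 1$ for $1 \le i < m$, $\sigma(v_j) \wedge v_{j+1} = 1$ for $1 \le j < n$, and $u_1 \wedge v_1 = 1$ if $m,n \ge 1$.

\begin{thm}[Dehornoy--Paris \cite{DehPar}, Dehornoy \cite{Dehor1}]\label{thm:normal}
Each element of $G$ is represented by exactly one normal word, and this word is geodesic.
With the above notation, $(u_1 \cdots u_m) \wedge (v_1 \cdots v_n) = 1$, and $(u_i \cdots u_m) \wedge \Delta = u_i$ and $(v_j \cdots v_n) \wedge \Delta = v_j$ for all $i,j$.
\end{thm}

For $u,v \in \cS$, call the letter $u$ \emph{admissible} if $u \wedge \delta = 1$, and call the letter $v^{-1}$ \emph{admissible} if $\sigma(v) \wedge \delta = 1$ and $\omega \not\le \sigma(v)$.
Let $L$ consist of the empty word and of the normal words whose first letter is admissible.
For $H \neq G$ this is the language accepted by the automaton of \cite{AntPar}.

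\begin{thm}\label{thm:language}
The language $L$ is regular, its words are geodesic, and $\ev$ maps it bijectively onto $T$.
\end{thm}

\begin{corl}\label{cor:growth}
The coset growth series $\Gr(t)$ is rational.
\end{corl}

\begin{proof}[Proof of Theorem \ref{thm:language}]
Membership in $L$ is a condition on the first letter and on each pair of consecutive letters.
An automaton which remembers the last letter read can check it, so $L$ is regular.
By Theorem \ref{thm:normal}, it remains to show that an element $\theta$ lies in $T$ if and only if its normal word $v_n^{-1} \cdots v_1^{-1} u_1 \cdots u_m$ lies in $L$.
This is clear for $\theta = 1$, so assume that $\theta \neq 1$.

Since $\delta \le \Delta$ and $\omega \le \Delta$, we may replace $c = c(\theta)$ by $c \wedge \Delta$ in \eqref{eq:T}.
If $n = 0$, then $k(\theta) = 0$ and $c \wedge \Delta = u_1$, so \eqref{eq:T} says that $u_1$ is admissible.

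Suppose that $n \ge 1$, and set $a = u_1 \cdots u_m$ and $b = v_1 \cdots v_n$.
Theorem \ref{thm:normal} and the identity $b \wedge \Delta^{j+1} = b \wedge (b \wedge \Delta^j)\Delta$ give, by induction, $b \wedge \Delta^j = v_1 \cdots v_j$ for $0 \le j \le n$.
Since $b \le b\Delta^j$ and $a \wedge b = 1$, we get
\[
b\,(1 \wedge \theta\Delta^j) = b \wedge a\Delta^j = b \wedge b\Delta^j \wedge a\Delta^j = b \wedge \Delta^j = v_1 \cdots v_j.
\]
In particular, $1 \wedge \theta\Delta^n = 1$ and $1 \wedge \theta\Delta^{n-1} = v_n^{-1} \neq 1$.
Hence $k(\theta) = n$ and $c \wedge \Delta = v_n^{-1}\Delta = \sigma(v_n)$, so \eqref{eq:T} says that $v_n^{-1}$ is admissible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
By Theorems \ref{thm:transversal} and \ref{thm:language}, $\Gr(t)$ counts the words of $L$ by length.
Let $A$ be the matrix indexed by $\cA$ with $A_{x,y} = 1$ if the word $xy$ is normal and $A_{x,y} = 0$ otherwise.
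Then $\Gr(t) = 1 + t\,\lambda (I - tA)^{-1} \mathbf 1$, where the row vector $\lambda$ is the indicator of the admissible letters and $\mathbf 1$ is the column of ones.
\end{proof}

\section{Projections}\label{sec5}

The following notions are due to Antol\'in \cite{Antol}.
The group $G$ has \emph{$K$-fellow projections} on $H$ if, whenever $d(\alpha,\alpha') = 1$, every point of $\pi_H(\alpha)$ is within distance $K$ of some point of $\pi_H(\alpha')$.
It has \emph{bounded projections} on $H$ if the diameter of $\pi_H(\alpha) \cup \pi_H(\alpha')$ is bounded over all such pairs $\alpha,\alpha'$.
Proposition \ref{prop:interval} settles both properties.

\begin{thm}\label{thm:unbounded}
If $H \neq G$, then $\diam \pi_H(\Delta^k) \ge k$ for all $k \ge 1$.
In particular, $G$ does not have bounded projections on $H$.
\end{thm}

\begin{thm}\label{thm:fellow}
Let $\alpha,\alpha' \in G$ and $\beta \in \pi_H(\alpha)$.
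There is $\beta' \in \pi_H(\alpha')$ such that $d(\beta,\beta') \le 2\,d(\alpha,\alpha')$.
In particular, $G$ has $2$-fellow projections on $H$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
No element of $H$ is above $\Delta$, since otherwise the convex subgroup $H$ would contain the generating set $[1,\Delta]$.
Hence $p(\Delta^k) = k$ and $q(\Delta^k) = 0$, and Proposition \ref{prop:interval} gives $\pi_H(\Delta^k) = H \cap [1,\Delta^k]$.
The powers $1,\delta,\delta^2,\dots$ are pairwise distinct, so their lengths are unbounded, and consecutive lengths differ by at most $1$.
Thus some $\delta^j$ has length exactly $k$.
By Lemma \ref{lem:distance} we have $\delta^j \le \Delta^k$, so $\pi_H(\Delta^k)$ contains both $1$ and $\delta^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fellow}]
Set $n = d(\alpha,\alpha')$.
By Lemma \ref{lem:distance} there are $i,j \ge 0$ with $i+j = n$ and $\alpha\Delta^{-i} \le \alpha' \le \alpha\Delta^j$.
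Write $p,q,p',q'$ for $p(\alpha),q(\alpha),p(\alpha'),q(\alpha')$.
From $\alpha\Delta^{-i-p'} \le \alpha'_-$ and $\alpha'_+ \le \alpha\Delta^{j+q'}$ we obtain $p \le i + p'$ and $q \le j + q'$, by minimality of $p$ and $q$.
Since $\beta \in [\alpha_-,\alpha_+]$, it follows that
\begin{gather*}
\alpha'_- \le \alpha\Delta^{j-p'} \le \alpha\Delta^{n-p} = \alpha_-\Delta^n \le \beta\Delta^n,\\
\alpha'_+ \ge \alpha\Delta^{q'-i} \ge \alpha\Delta^{q-n} = \alpha_+\Delta^{-n} \ge \beta\Delta^{-n}.
\end{gather*}
Set $\beta' = (\beta \vee \alpha'_-) \wedge \alpha'_+$.
By Lemma \ref{lem:push} and Proposition \ref{prop:interval}, $\beta' \in \pi_H(\alpha')$.
Moreover,
\[
\beta\Delta^{-n} \le \beta \wedge \alpha'_+ \le \beta' \le \beta \vee \alpha'_- \le \beta\Delta^n,
\]
hence $d(\beta,\beta') \le 2n$ by Lemma \ref{lem:distance}.
\end{proof}

\begin{rem}
The constant $2$ cannot be lowered in general.
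Take $G = \Z^3$, $M = \N^3$, $\Delta = (1,1,1)$ and $\delta = (1,1,0)$, so that $H = \Z^2 \times \{0\}$.
The element $\alpha = (1,0,1)$ is not in $H$, and it is at distance $1$ from both $\alpha' = (0,0,0)$ and $\beta = (1,-1,0) \in H$.
So, $\beta \in \pi_H(\alpha)$, whereas $\pi_H(\alpha') = \{\alpha'\}$ and $d(\beta,\alpha') = 2$.
\end{rem}

\end{document}
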